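\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pref}{\succcurlyeq}
\newcommand{\cls}{\mathcal C}
\newcommand{\tx}[2]{#1\text{-}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Peters--Elkind Hardness Theorem\\ for Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peters and Elkind showed that deciding whether the core is non-empty is NP-hard
in every class of hedonic games whose agents can rank pairs freely and have a
mild dislike of enemies. We give a short, self-contained proof by reduction from
ordinary \textsc{3sat}. The reduction has no variable gadgets, and a satisfying
assignment yields a perfect matching whose stability follows from one ordering
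argument. The proof also covers strong individual stability and strong Nash
stability, the latter under weaker assumptions than before. Local changes to the
same graph give the other two theorems of Peters and Elkind, with three friends
per agent where they needed four.
\end{abstract}

\section{Introduction}

Hedonic games \cite{DG,BKS,BJ} describe agents who split into coalitions and
care only about the membership of their own coalition. Such a game need not have
a stable outcome, and for most ways of representing preferences it is NP-hard to
tell whether it has one. Peters and Elkind \cite{PE} found a common explanation
for many results of this kind. Their main theorem gives hardness for the core in
any class of games that can express arbitrary rankings of up to three friends,
together with a weak form of aversion to enemies.

The theorem has its roots in the stable roommates problem with ties. Ronn
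\cite{Ronn} proved that problem NP-complete, Irving and Manlove \cite{IM}
simplified his reduction, and Cseh, Irving and Manlove \cite{CIM} treated lists
of length three. In the roommates problem only pairs can form. The assumptions
of Peters and Elkind, however, say nothing about a coalition with two friends
and at most one enemy, or with three friends, and a reduction must work wherever
the agents rank these coalitions. The only earlier proof we know of
\cite[Appendix~A]{PE} adapts Ronn's gadgets. It controls the larger coalitions
through seven lemmas, most of them case analyses, and an inspection of each type
of agent.

In this paper we use a graph on which most of those cases do not arise. Each
occurrence of a literal is a path, and paths of opposite literals are joined by
an edge. This has three effects.
\begin{itemize}
\item Every agent of degree three has two friends of degree two. This disposes
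of all deviations to larger coalitions in a few lines.
\item The intended partition is a perfect matching, and its pairs can be listed
so that agents only covet members of earlier pairs. Nobody is alone, so one
argument serves all three stability concepts.
\item In a core-stable partition, a break at the start of a path forces pairs
along it, whatever the agents think of larger coalitions. No variable gadget
has to be analysed.
\end{itemize}
Table~\ref{tab} compares the two proofs. The whole proof of the main theorem
consists of Lemma~\ref{lem:basic} and Section~\ref{sec:red}. The appendices
derive the two companion theorems of \cite{PE}.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & Peters and Elkind & This paper\\
\midrule
Source problem & \textsc{3sat}, each literal occurring twice & \textsc{3sat}\\
Variable gadget & ten agents & none\\
Intended partition & pairs and singletons & pairs\\
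\textsc{sis} and \textsc{sns} & distinguished case by case & one argument\\
Extra assumption for \textsc{sns} & $\{\tx11\}$-toxicity & none\\
Number of agents & linear & quadratic\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

Several ingredients are borrowed. The unstable odd cycle goes back to Gale and
Shapley \cite{GS}. From \cite{PE} we take its nine-agent form with three exits,
the idea of refuting a deviation by finding two enemies who would both have to
stay put, and the replacement of a tie by two overlapping triangles. Edges that
serve only as potential blocking pairs are standard in matching reductions; see,
e.g., \cite{CIM}. The ordering argument follows the top-coalition idea of
Banerjee, Konishi and S\"onmez \cite{BKS}.

\section{Preliminaries}

A \emph{hedonic game} consists of a finite set $N$ of agents and, for each
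$i\in N$, a complete and transitive relation $\pref_i$ on the subsets of $N$
that contain $i$, with strict part $\succ_i$. In a partition $\pi$ of $N$, the
coalition of $i$ is denoted by $\pi(i)$.

A partition $\pi$ is \emph{Nash stable} (\textsc{ns}) if there are no $i\in N$
and $S\in\pi\cup\{\varnothing\}$ with $S\cup\{i\}\succ_i\pi(i)$. It is
\emph{individually stable} (\textsc{is}) if there are no such $i$ and $S$ that
also satisfy $S\cup\{i\}\pref_j S$ for all $j\in S$. A non-empty set $S$
\emph{blocks} $\pi$ if $S\succ_i\pi(i)$ for all $i\in S$, and $\pi$ is
\emph{core-stable} (\textsc{cr}) if no set blocks it. It is in the \emph{strict
core} (\textsc{scr}) if no $S$ satisfies $S\pref_i\pi(i)$ for all $i\in S$ with
at least one preference strict.

Three further concepts \cite{Kar,AB} let deviators move to different coalitions.
A non-empty set $H$ \emph{reaches} $\pi'$ from $\pi$ if any two agents outside
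$H$ are together in $\pi'$ exactly when they are together in $\pi$. Then $\pi$ is
\begin{itemize}
\item \emph{strong Nash stable} (\textsc{sns}) if no $H$ reaches a $\pi'$ with
$\pi'(i)\succ_i\pi(i)$ for all $i\in H$;
\item \emph{strong individually stable} (\textsc{sis}) if there is no such
deviation in which, moreover, $\pi'(j)\pref_j\pi(j)$ whenever $\pi'(j)$ meets $H$;
\item \emph{strict strong Nash stable} (\textsc{ssns}) if no $H$ reaches a
$\pi'$ with $\pi'(i)\pref_i\pi(i)$ for all $i\in H$ and at least one of these
preferences strict.
\end{itemize}
Directly from the definitions,
\[
\textsc{ssns}\Rightarrow\textsc{sns}\Rightarrow\textsc{sis}\Rightarrow\textsc{cr},
\qquad \textsc{scr}\Rightarrow\textsc{sis},
\qquad \textsc{ns}\Rightarrow\textsc{is}.
\]

\section{Properties of Preferences}

We recall the conditions of \cite{PE}. Each agent $i$ has a complete and
transitive ordering $\ge_i$ of $N$. Another agent $j$ is a \emph{friend} of $i$
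if $j\ge_i i$, and an \emph{enemy} otherwise. The collection $(\ge_i)_{i\in N}$
is \emph{strict} if it has no ties and \emph{mutual} if friendship is symmetric.
In the mutual case, words such as edge, degree and cycle refer to the graph that
joins friends. A game has one of the following properties, relative to the
orderings, if it holds for every agent $i$.

\begin{description}
\item[Consistent on pairs.] If each of $j,k$ is a friend of $i$ or is $i$
herself, then $\{i,j\}\pref_i\{i,k\}$ exactly when $j\ge_i k$.
\item[$\{\tx ab\}$-toxic.] If $S\ni i$ contains exactly $a$ friends and at least
$b$ enemies of $i$, then $\{i\}\pref_i S$. For \emph{strict} toxicity the
conclusion is $\{i\}\succ_i S$. For \emph{weak} toxicity it is
$\{i,j\}\succ_i S$ for every friend $j$ of $i$. Several entries in the braces
mean that each one is required.
\end{description}
Three more properties appear only in Theorem~\ref{thm:strict}. In them,
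$j,j',k,k',\ell$ are friends of $i$.
\begin{description}
\item[Triangle-appreciating.] If $j>_i k>_i\ell$ are consecutive in the ordering
of $i$, then $\{i,j,\ell\}\succ_i\{i,j\}$.
\item[Monotone on triangles.] If $j\ge_i j'>_i k>_i k'$, then
$\{i,j,k\}\succ_i\{i,j',k'\}$.
\item[Intolerant in triangles.] If $j\ne k$, then adding one or more enemies of
$i$ to $\{i,j,k\}$ makes it strictly worse for $i$.
\end{description}

Call $i$ \emph{unhappy} in $S$ if $\{i,j\}\succ_i S$ for every friend $j$ of
$i$. The proof of the main theorem uses toxicity only through the next lemma.

\begin{lemma}\label{lem:basic}
Consider a game that is consistent on pairs, $\{\tx01\}$-toxic and weakly
$\{\tx11,\tx22\}$-toxic for mutual orderings. Let $i$ have at most three friends
and rank them strictly above herself. If $i$ is not unhappy in $S$, then
\begin{enumerate}
\item[(a)] $S$ is an edge, or
\item[(b)] $S$ contains exactly two friends of $i$ and $|S|\le4$, or
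\item[(c)] $S$ contains three friends of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ contains no friend of $i$, then $\{i,j\}\succ_i\{i\}\pref_i S$ for each
friend $j$. In the other excluded cases, $S$ contains exactly one friend and at
least one enemy, or exactly two friends and at least two enemies, and weak
toxicity applies.
\end{proof}

\section{Hardness Results}

For a class $\cls$ of games and a stability concept $\alpha$, the problem
$\alpha$-\textsc{existence for} $\cls$ asks whether a given game in $\cls$ has
an $\alpha$-stable partition. We keep the conventions of \cite{PE}. Games have
encodings of polynomial length that list the agents and allow two coalitions to
be compared in polynomial time. When $\cls$ is assumed to contain a game for
given orderings, that game can be computed from them in polynomial time.

\begin{theorem}\label{thm:main}
Suppose that, for every mutual collection of orderings with at most three
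friends per agent, $\cls$ contains a game that is consistent on pairs,
$\{\tx01\}$-toxic and weakly $\{\tx11,\tx22\}$-toxic. Then \textsc{cr-},
\textsc{sis-} and \textsc{sns-existence for} $\cls$ are NP-hard.
\end{theorem}

\begin{remark}
This contains Theorem~1 and Remark~1 of \cite{PE}. There the statement about
\textsc{sns} also assumes $\{\tx11\}$-toxicity.
\end{remark}

The companion results concern strict orderings. The first is Theorem~2 of
\cite{PE}. We do not treat the variant for non-mutual bipartite orderings that
is noted after it there.

\begin{theorem}\label{thm:ind}
Suppose that, for every strict mutual collection of orderings with at most three
friends per agent, $\cls$ contains a game that is consistent on pairs and
strictly $\{\tx01,\tx11,\tx25\}$-toxic. Then \textsc{ns-} and
\textsc{is-existence for} $\cls$ are NP-complete.
\end{theorem}

\begin{theorem}\label{thm:strict}
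Suppose that, for every strict mutual collection of orderings with at most three
friends per agent, $\cls$ contains a game that has the properties in
Theorem~\ref{thm:main} and is triangle-appreciating, monotone on triangles and
intolerant in triangles. Then \textsc{cr-}, \textsc{sis-} and
\textsc{scr-existence for} $\cls$ are NP-hard. If these games are also weakly
$\{\tx21\}$-toxic, then \textsc{sns-} and \textsc{ssns-existence for} $\cls$ are
NP-hard too.
\end{theorem}

\begin{remark}
This contains Theorem~3 and Remark~2 of \cite{PE}. Those require games for
orderings with four friends per agent, weak $\{\tx33\}$-toxicity, and further
toxicity for \textsc{sns} and \textsc{ssns}.
\end{remark}

\section{The Reduction}\label{sec:red}

We prove Theorem~\ref{thm:main} by reduction from \textsc{3sat}, the NP-complete
problem of deciding whether a conjunction of three-literal clauses is
satisfiable \cite{GJ}. Given such a formula $\varphi$, number its literal
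occurrences $1,\dots,m$. Two occurrences \emph{clash} if one is the negation of
the other.

The friendship graph has three kinds of parts. Some edges are written as arrows
to help describe the orderings, but all friendships are mutual.
\begin{itemize}
\item Each clause $c$ has a \emph{ring} $c_0\to c_1\to\dots\to c_8\to c_0$,
indexed modulo $9$, and a \emph{sink} $z_c$. The \emph{exits} $c_0,c_3,c_6$ are
assigned to the three occurrences in $c$, one each.
\item Each occurrence $u$ in $c$ has a \emph{wire}
$w^u_0\to w^u_1\to\dots\to w^u_{2m+2}\to z_c$. Here $w^u_0$ is the exit of $u$,
and the \emph{inner} agents $w^u_1,\dots,w^u_{2m+2}$ are new. We drop the
superscript when the wire is clear.
\item If $u$ and $v$ clash, a \emph{link} joins $w^u_{2v+1}$ and $w^v_{2u+1}$.
\end{itemize}
Every agent ranks her neighbours strictly above herself and all others strictly
below. Writing $w_{2m+3}$ for the sink, the orderings of friends are
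\[
\begin{array}{ll}
c_k\text{ not an exit}: & c_{k+1}>c_{k-1},\\
c_k=w_0\text{ an exit}: & w_1>c_{k+1}>c_{k-1},\\
w_k\text{ inner}: & w_{k+1}>\text{her link neighbour, if any}>w_{k-1},\\
z_c: & \text{all three friends tied}.
\end{array}
\]
Thus each agent other than a sink has one incoming arrow, from her
\emph{predecessor}, who is her worst friend. The graph has two properties.
\begin{itemize}
\item[(G1)] Exits, sinks and ends of links have degree three, and each has at
least two friends of degree two. All other agents have degree two.
\item[(G2)] There is no cycle of length three or four. Indeed, a cycle without
links is a ring or contains two whole wires, so its length is at least nine. A
cycle through a link has length at least five, since the other friends of its
two ends are four distinct, pairwise non-adjacent agents.
\end{itemize}
Compute a game in $\cls$ for these orderings as in the theorem. We show that it
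has an \textsc{sns} partition if $\varphi$ is satisfiable, and that $\varphi$ is
satisfiable if it has a core-stable partition. Since
$\textsc{sns}\Rightarrow\textsc{sis}\Rightarrow\textsc{cr}$, this proves all
three claims.

\subsection*{Satisfiable $\Rightarrow$ Stable}

Fix a satisfying assignment and choose one true occurrence in each clause. The
agents of a clause split into four directed paths, each with an even number of
agents: the chosen wire including its exit and the sink, the inner agents of
each unchosen wire, and the eight remaining ring agents. Cut each path into
consecutive pairs, and let $\pi$ be the resulting perfect matching.

List first the pairs containing sinks, then those on unchosen wires, then the
rest of the chosen wires, and finally those within rings. On each path, go
against the arrows. Then:
\begin{itemize}
\item[(T)] \emph{If $i$ ranks $j$ strictly above her partner, then $\pi(j)$ is
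listed before $\pi(i)$.}
\end{itemize}
To check this, note that sinks, chosen exits and link ends on unchosen wires are
paired with a best friend, so $i$ is none of these. Nor is $j$ the predecessor
of $i$. If $i\to j$ is an arrow, then it runs along one of the paths, or into a
sink, or from a ring pair to a wire pair, so $\pi(j)$ is earlier. If $\{i,j\}$
is a link, then $i$ is on a chosen wire. True occurrences do not clash, so $j$
is on an unchosen wire and again $\pi(j)$ is earlier.

Suppose that $H$ reaches a partition $\pi'$ that all its members strictly
prefer. No member of $H$ is unhappy in $\pi'$, and agents outside $H$ who are
together in $\pi'$ were together in $\pi$. Hence:
\begin{itemize}
\item[(U)] \emph{Any two unhappy members of a coalition of $\pi'$ are friends.}
\end{itemize}
Take $i\in H$ in the earliest pair that meets $H$, and let $S=\pi'(i)$. Assume
first that $S$ is not an edge, and apply Lemma~\ref{lem:basic} to $i$.
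\begin{itemize}
\item If $|S|\le4$, then $i$ has at least two friends in $S$. By (G2), her
component in the subgraph induced by $S$ is a tree with at least three vertices.
Pick two of its leaves.
\item If $|S|\ge5$, then $i$ has three friends in $S$. By (G1) we can pick two
of them of degree two.
\end{itemize}
In both cases the two agents are non-adjacent, and they are unhappy in $S$ by
Lemma~\ref{lem:basic}. This contradicts (U).

So $S$ is an edge $\{i,j\}$, and $i$ ranks $j$ strictly above her old partner.
By (T), the pair $\pi(j)$ is earlier than $\pi(i)$ and therefore disjoint from
$H$. Its members must stay together, which contradicts $\pi'(j)=\{i,j\}$. Thus
$\pi$ is \textsc{sns}.

\subsection*{Stable $\Rightarrow$ Satisfiable}

Let $\pi$ be any core-stable partition. Two friends cannot both be unhappy in
$\pi$, as they would block. Call a ring agent or inner agent $i$ \emph{restless}
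if $\pi(i)$ contains none of her friends, except possibly her predecessor. By
Lemma~\ref{lem:basic}, she is then unhappy or paired with her worst friend. So
she strictly prefers $\{i,j\}$ to $\pi(i)$ for each friend $j$ other than her
predecessor. Stability gives:
\begin{itemize}
\item[(R)] \emph{If $i$ is restless and $i\to j$, then $j\notin\pi(i)$ and $j$
is not unhappy. No link joins two restless agents.}
\end{itemize}
Call a wire \emph{active} if its agents $w_1$ and $w_2$ lie in different
coalitions.

\begin{lemma}\label{lem:wire}
The wires of two clashing occurrences are not both active.
\end{lemma}

\begin{proof}
On an active wire, $w_1$ is restless. Suppose that $w_{2k-1}$ is restless, where
$k\le m$. By (R), the agent $w_{2k}$ is separated from her and is not unhappy.
Since $w_{2k}$ has degree two, Lemma~\ref{lem:basic} gives
$\{w_{2k},w_{2k+1}\}\in\pi$, so $w_{2k+1}$ is restless. Hence all link ends on
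an active wire are restless, and (R) forbids a link between two active wires.
\end{proof}

\begin{lemma}\label{lem:ring}
Every clause has an active wire.
\end{lemma}

\begin{proof}
Suppose that $w_1$ and $w_2$ are together on all three wires of $c$. Let $j$ be
a ring agent of $c$ who is not unhappy and is separated from one of her ring
neighbours, and let $j'$ be the other. By Lemma~\ref{lem:basic}, either $\pi(j)$
is an edge, or $j$ is an exit and $\pi(j)$ contains $j'$ and $w_1$ and has at
most four members. Since $w_1$ comes with $w_2$,
\begin{equation}
\pi(j)=\{j,j'\},\qquad\text{or}\qquad
j=w_0\ \text{ and }\ \pi(j)=\{j,j',w_1,w_2\}. \tag{$*$}
\end{equation}

If $c_k$ is restless, then by (R) we can apply $(*)$ with $j=c_{k+1}$ and
$j'=c_{k+2}$. It shows that $c_{k+2}$ is restless and $c_{k+1}$ is not. Five
such steps make $c_{k+10}=c_{k+1}$ restless, a contradiction.

So no ring agent of $c$ is restless. Then $c_1,c_2,c_3$ share a coalition, and
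so do $c_4,c_5,c_6$. If these coalitions coincide, then $c_1$ and $c_2$ are
unhappy by Lemma~\ref{lem:basic}. If they differ, then $c_3$ and $c_4$ are
unhappy, because $(*)$ allows only two ring agents in a coalition. Either way
two friends are unhappy, a contradiction.
\end{proof}

By Lemma~\ref{lem:wire}, some assignment makes all occurrences with active wires
true. By Lemma~\ref{lem:ring}, it satisfies $\varphi$. This proves
Theorem~\ref{thm:main}.\qed

\section{Applications}

The applications of Theorems~1--3 in \cite{PE} carry over. The weaker assumption
for \textsc{sns} also fills two cells left blank in Table~1 of that paper. Given
the orderings of Section~\ref{sec:red}, let each agent assign value $0$ to
herself and her enemies, and values in $\{9,10,11\}$ to her friends according to
her ordering.

\paragraph{Social fractional hedonic games.}
Here values are non-negative and a coalition is worth the mean value of its
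members. A pair of friends is worth half the partner's value, so at least $9/2$.
The coalitions covered by $\{\tx01\}$-, $\{\tx11\}$- and $\{\tx22\}$-toxicity
are worth at most $0$, $11/3$ and $22/5$, respectively. The game therefore has
the properties needed in the reduction, and \textsc{sns-existence} is NP-hard.

\paragraph{Median games.}
Here a coalition is worth the median value of its members, with the two middle
values averaged when its size is even. Pairs are valued as above. In each
coalition covered by the three toxicity conditions, more than half of the values
are $0$, so it is worth $0$. Again \textsc{sns-existence} is NP-hard.

\section{Conclusions}

The three hardness theorems of Peters and Elkind follow from one construction.
An odd ring forces a choice, a wire copies it, and a link forbids two
inconsistent choices. Under the assumptions of Theorem~\ref{thm:main}, it is
NP-hard even to distinguish games with a strong Nash stable perfect matching
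from games with an empty core. Our argument works by making large coalitions
irrelevant, so it does not address the question, raised in \cite{PE}, of finding
similar conditions for $\Sigma_2^p$-hardness.

\appendix

\section{Proof of Theorem~\ref{thm:ind}}

Both problems are in NP, since a partition admits only polynomially many
individual moves. For hardness, take the construction of Section~\ref{sec:red}
and replace each link $\{a,b\}$ by a path with five new agents,
\[
a\to a'\to a''\to y\leftarrow b''\leftarrow b'\leftarrow b .
\]
Agents $a$ and $b$ rank $a'$ and $b'$ where they ranked each other. Each of
$a',a'',b',b''$ prefers her other friend to her predecessor. Make all remaining
comparisons strict in any way that keeps the friendship graph, and compute a
game as in the theorem.

Every cycle now has length at least eight, and (G1) still holds. Let $S$ be a
coalition, neither a singleton nor an edge, that each member likes at least as
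much as being alone. By strict $\{\tx01,\tx11\}$-toxicity, each member has at
least two friends in $S$, so $S$ contains a cycle and $|S|\ge8$. By strict
$\{\tx25\}$-toxicity, each member then has three friends in $S$, contrary to
(G1). Hence every \textsc{is} partition consists of edges and singletons.

\subsection*{Satisfiable $\Rightarrow$ Stable}

Start with the matching of Section~\ref{sec:red}. Each former link has an end,
say $b$, on an unchosen wire. Add $\{a',a''\}$, $\{y,b''\}$ and $\{b'\}$. Nobody
gains by leaving to be alone. Joining a pair or a lone enemy is worse than being
alone, since the graph has no triangle. The only lone agents are the agents
$b'$, and their friends $b$ and $b''$ already have their best friends. So the
partition is \textsc{ns}.

\subsection*{Stable $\Rightarrow$ Satisfiable}

Let $\pi$ be \textsc{is}. We use one rule: if $i\to j$ and $i$ is alone or
paired with her predecessor, then $j$ is not alone. Otherwise $i$ would join
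$j$, to the benefit of both.

If no exit of a ring were paired with her $w_1$, then by parity some ring agent
would be alone, and the rule would fail at her predecessor. So each clause has a
wire with $\{w_0,w_1\}\in\pi$. On such a wire, the rule gives
$\{w_{2k},w_{2k+1}\}\in\pi$ for $k=1,\dots,m$ in turn. If two such wires
belonged to clashing occurrences, the ends $a,b$ of their former link would be
paired with their predecessors. The rule would give
$\{a',a''\},\{b',b''\}\in\pi$, leaving $y$ alone, and would then fail at
$a''\to y$. So these occurrences can all be made true, and $\varphi$ is
satisfiable.\qed

\section{Proof of Theorem~\ref{thm:strict}}

In Section~\ref{sec:red}, only the sinks have tied friends. On each wire,
replace the last arrow $w_{2m+2}\to z_c$ using five new agents $p,s,s',q,r$. The
triangles $\{p,s,s'\}$ and $\{q,s,s'\}$ form a \emph{diamond}, and the other new
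edges are $\{w_{2m+2},p\}$, $\{q,r\}$ and $\{r,z_c\}$. The new orderings are
\[
\begin{array}{lll}
w_{2m+2}:\ p>w_{2m+1},\quad & p:\ s>s'>w_{2m+2},\quad & s:\ s'>p>q,\\
r:\ q>z_c, & q:\ s>s'>r, & s':\ s>q>p.
\end{array}
\]
Each sink orders her friends strictly in any way, and all agents order their
enemies strictly. Degrees are at most three, every agent of degree three outside
the diamonds has two friends of degree two, and every cycle of length at most
four lies in a diamond. Compute a game as in the theorem.

If the friends of $i$ are $j>_ik>_i\ell$, then monotonicity and
triangle-appreciation give $\{i,j,k\}\succ_i\{i,j,\ell\}\succ_i\{i,j\}$.
Therefore:
\begin{itemize}
\item[(D)] \emph{Each member of a triangle strictly prefers it to every edge
containing her. Agents $s$ and $s'$ have opposite strict preferences between the
two triangles of their diamond.}
\end{itemize}

\subsection*{Satisfiable $\Rightarrow$ Stable}

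Take the matching of Section~\ref{sec:red} without the pairs containing sinks.
Add $\{p,s,s'\}$ and $\{q,r\}$ on each unchosen wire. Add $\{w_{2m+2},p\}$,
$\{q,s,s'\}$ and $\{r,z_c\}$ on each chosen wire. Call the result $\pi$. List
its triangles first, then the pairs $\{q,r\}$, then the other new pairs, and
then the old pairs as before.

Property (T) holds for every agent $i$ who is in a pair. Indeed, a sink can only
prefer an agent in a pair $\{q,r\}$. An agent $w_{2m+2}$, $p$, $q$ or $r$ can
only prefer a member of a triangle. For all other agents the earlier check
applies. Also, by (D), nobody is unhappy in $\pi$.

\paragraph{The strict core.}
Let $S$ be non-empty with $S\pref_i\pi(i)$ for all $i\in S$. We show that
$S\in\pi$. Nobody is unhappy in $S$. If $|S|\ge5$, then by Lemma~\ref{lem:basic}
every member has three friends in $S$. This is impossible, since $S$ would then
contain a whole component of the graph, and every component has agents of degree
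two. So $|S|\le4$, and $S$ is an edge or has minimum degree at least two. Thus
$S$ is an edge, a triangle or a diamond.

By intolerance, a diamond is strictly worse than $\pi$ for whichever of $p,q$
lies in a triangle of $\pi$. By (D), a triangle not in $\pi$ is strictly worse
for $s$ or $s'$. An edge not in $\pi$ is strictly worse for the end whose
coalition is listed earlier, by (D) or by (T) and strictness. Hence $S\in\pi$,
and $\pi$ is \textsc{scr}.

\paragraph{Strict strong Nash stability.}
Now assume weak $\{\tx21\}$-toxicity too. Then in a coalition of size at least
four, every member with at most two friends there is unhappy. Suppose that $H$
reaches $\pi'$ and $\pi'(i)\pref_i\pi(i)$ for all $i\in H$. Property (U) still
holds, because the coalitions of $\pi$ are cliques.

We claim that $S=\pi'(i)$ is an edge or a triangle for each $i\in H$. If
$|S|\le3$, the only other possibility is a path with $i$ in the middle, and its
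ends violate (U). If $|S|\ge4$, then $i$ has three friends in $S$, and we find
two non-adjacent unhappy members as follows.
\begin{itemize}
\item If $i$ is in no diamond, take two of her friends of degree two.
\item If $S$ contains the whole diamond of $i$, take $w_{2m+2}$ if she is in $S$
and $p$ otherwise. Likewise, take $r$ if she is in $S$ and $q$ otherwise.
\item Otherwise $i$ is one of $p,q$ and the other is not in $S$. Take $s$ and
the friend of $i$ outside the diamond.
\end{itemize}
This contradicts (U) and proves the claim.

Call $i\in H$ a \emph{mover} if $\pi'(i)\ne\pi(i)$. A coalition of $\pi$ without
movers stays together, since it either belongs to $\pi'$ or is disjoint from
$H$. Suppose that a triangle $T=\{t,s,s'\}\in\pi$ has a mover. By the claim and
(D), she moves to the other triangle $T'$ of the diamond, so $T'\in\pi'$. For
the same reasons, $H$ contains neither $t$ nor the one of $s,s'$ who prefers
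$T$. Yet these two have been separated, a contradiction. So the triangles of
$\pi$ stay together, and $\pi'$ contains no new triangle.

If there is a mover, take one, $i$, in the earliest possible pair. Then
$\pi'(i)$ is an edge $\{i,j\}$, and by strictness $i$ ranks $j$ strictly above
her old partner. By (T), $\pi(j)$ is earlier, so it has no mover and stays
together. This contradicts $\pi'(j)=\{i,j\}$. Hence there is no mover, no member
of $H$ gains strictly, and $\pi$ is \textsc{ssns}.

\subsection*{Stable $\Rightarrow$ Satisfiable}

The proofs of Lemmas~\ref{lem:wire} and~\ref{lem:ring} use only the preferences
of the ring agents and of $w_1,\dots,w_{2m+1}$ on each wire. These agents have
the same friends in the same order as before. So a core-stable partition again
yields a satisfying assignment. Each of the five stability concepts in the
theorem implies core stability, which completes the proof.\qed

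\end{document}
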